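# A short proof of the minimax rate for linear regression under demographic parity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fukuchi and Sakuma showed that the minimax error of regression under demographic parity, in a Gaussian linear model with $M$ groups and $d$ features, has order $\sigma_\xi^2B^2dM/n$. We give a short, elementary proof with explicit constants. The upper bound needs one least-squares fit per group and has no remainder term. Fairness follows from the risk bound, and the lower bound is a sum of two-point bounds. Two supplements close the gap between the original bounds and show that a tacit assumption of the original theorem, that $B$ is bounded away from zero, is necessary.

## 1. The theorem and its history

### Setting

Let $S\in[M]$, $M\ge2$, have probabilities $p_s\ge p_{\min}>0$, where $p_{\min}=\min_sp_s$. Given $S=s$,

$$X\sim N(\mu_s,\sigma^2I_d),\qquad Y=\langle\beta_s,X\rangle+\xi,$$

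where $\xi\sim N(0,\tau^2)$ is independent of $(X,S)$. The positive numbers $\sigma,\tau$ are called $\sigma_X,\sigma_\xi$ in [1]. Put

$$b_s=\|\beta_s\|,\qquad u_s=\beta_s/b_s,\qquad b=\sum_sp_sb_s,\qquad m=\mathbb EY.$$

The parameter class $\Theta$ of [1] is defined by

$$\|\mu_s\|\le U,\qquad 0<b_s\le B,\qquad \sum_s\frac{b^2}{b_s^2}\le MB^2. \tag{1}$$

A regressor $f$ is *fair* (satisfies demographic parity) if the law $\nu_{f|s}$ of $f(X,S)$ given $S=s$ does not depend on $s$. The target $g$ is the fair regressor closest in $L^2$ to $\langle\beta_S,X\rangle$. The loss and the unfairness of $f$ are

$$L(f)=\mathbb E_{X,S}\big(f(X,S)-g(X,S)\big)^2,\qquad \mathcal U(f)=\max_{s,t}W_2(\nu_{f|s},\nu_{f|t}).$$

An estimator $\hat f_n$, based on $n$ independent copies of $(X,S,Y)$, is *$(\alpha,\delta)$-consistently fair* if $\mathbb P\{\mathcal U(\hat f_n)>Kn^{-\alpha}\}\le\delta$ for all large $n$, with $K$ independent of $n$. The minimax error $\mathcal E_n(\alpha,\delta)$ is the infimum of $\sup_\Theta\mathbb EL(\hat f_n)$ over such estimators. Throughout, $\alpha\in(0,1/2]$ and $\delta\in(0,1)$.

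### Previous results

The main theorem of Fukuchi and Sakuma [1] assumes $M(d-1)>16$ and $np_{\min}\ge12(3d\vee4\ln(M/\delta))$. It states that, for universal constants $c,C>0$,

$$c\,\frac{\tau^2B^2dM}{n}-o(1/n)\le\mathcal E_n(\alpha,\delta)\le C\,\frac{\tau^2B^2dM\vee\sigma^2B^2M\vee B^2U^2}{n}+o(1/n). \tag{2}$$

The statement tacitly assumes $B\ge1$, or some other universal lower bound on $B$. Indeed, the last step of the upper-bound proof in [1] discards a term $\tau^2dM/n$ as dominated. The condition $B\ge1$ says exactly that $\Theta$ contains a model with equal norms $b_s$. For uniform $p$ it is equivalent to $\Theta\ne\emptyset$, by Jensen's inequality.

Earlier, Chzhen and Schreuder [2] found the minimax rate when only the intercept depends on the group. The general form of the target $g$ is due to Chzhen et al. [3] and Le Gouic, Loubes and Rigollet [4]. A later theorem of Fukuchi [5] covers general regression classes. It assumes bounded outcomes and its upper bound contains a term slower than $1/n$, so it does not give (2). I know of no proof of (2) other than the one in [1].

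### What is new

**Theorem.** Let $B>0$ be such that $\Theta$ is nonempty.

**(a)** If $np_{\min}\ge4d+8$, then

$$\mathcal E_n(\alpha,\delta)\le\frac{68\,\tau^2(1\vee B^2)dM+148\,\sigma^2B^2M+4B^2U^2}{n}.$$

The estimator that achieves this bound uses none of $p,B,U,\sigma,\tau,\alpha,\delta$.

**(b)** If $n\ge n_1:=\tau^2dM/(\sigma^2p_{\min}^3)$, then every estimator, fair or not, satisfies

$$\sup_\Theta\mathbb EL(\hat f_n)\ge\frac{\tau^2B^2(d-1)M}{8n}.$$

The hypotheses of (2) imply $d\ge2$ and $np_{\min}\ge36d\ge4d+8$. So for $B\ge1$ the Theorem gives (2) with $c=1/16$ and $C=220$. The upper remainder is zero, and the lower remainder is zero for $n\ge n_1$.

For $B<1$ it gives the same lower bound, and the upper bound with $C=220/B^2$. Section 6 shows that (2) is false with a constant that stays bounded as $B\to0$.

The main contribution is the proof, which is complete in Sections 2–4. It compares with [1] as follows.

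| Step | In [1] | Here |
|---|---|---|
| Formula for $g$ | Wasserstein barycenter theorem | Cauchy–Schwarz |
| Estimator | Five subsamples and three fits per group | One fit per group, no splitting |
| Random design | Small-ball estimates and two random-matrix theorems of Mourtada | The mean of $1/\chi^2$ |
| Norm and direction | Geometry of ellipsoids | Triangle inequality |
| Fairness | Separate concentration argument | Markov's inequality applied to the loss |
| Lower bound | Variational separation bound, Varshamov–Gilbert, conditional Fano | Bessel's inequality and a two-point bound |

We keep from [1] the plug-in form of the estimator and the family of hard instances, including the choice of their norms by continuity. Treating that family one coordinate at a time is Assouad's method [6; 7, Chapter 2]. The least-squares calculation and the normalization inequality (7) are classical.

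## 2. The target and the fairness constraint

**Lemma 1.** $g(x,s)=b\langle u_s,x-\mu_s\rangle+m$.

*Proof.* Put $Z=\langle u_S,X-\mu_S\rangle/\sigma$ and $m_s=\langle\beta_s,\mu_s\rangle$. In each group $Z$ is standard normal, and $\langle\beta_S,X\rangle=m_S+\sigma b_SZ$.

Let $F=f(X,S)$ be fair and square integrable. It has the same mean $a$ and standard deviation $\lambda$ in every group. Hence

$$\mathbb E[(F-m_s-\sigma b_sZ)^2\mid S=s]=(a-m_s)^2+(\lambda-\sigma b_s)^2+2\sigma b_s\big(\lambda-\mathbb E[(F-a)Z\mid S=s]\big).$$

By Cauchy–Schwarz the last term is nonnegative, and it vanishes exactly when $F=a+\lambda Z$ in group $s$. The $p$-average of the first two terms is minimized exactly at $a=m$, $\lambda=\sigma b$. Since $m+\sigma bZ$ is fair, it is the unique minimizer. ∎

**Lemma 2.** If $\mathbb EL(\hat f_n)\le K/n$ for all large $n$, then $\hat f_n$ is $(\alpha,\delta)$-consistently fair.

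*Proof.* Coupling $f(X,s)$ with $g(X,s)$ gives $W_2^2(\nu_{f|s},\nu_{g|s})\le L(f)/p_s$. The law $\nu_{g|s}$ does not depend on $s$, so the triangle inequality gives $\mathcal U(f)^2\le4L(f)/p_{\min}$. By Markov's inequality,

$$\mathbb P\Big\{\mathcal U(\hat f_n)>2\sqrt{K/(\delta p_{\min}n)}\Big\}\le\delta.$$

Finally, $n^{-1/2}\le n^{-\alpha}$. ∎

It therefore suffices to bound the risk.

## 3. The upper bound

### The estimator

Let $N_s$ be the number of observations in group $s$. Call the group *large* if $N_s\ge2d+5$, and *small* otherwise.

In a large group, let $\bar X_s$ be the mean feature vector, and let $\hat\beta_s$ be the slope of the least-squares fit **with an intercept**. In a small group, set both to $0$. The model has no intercept, but fitting one makes $\hat\beta_s$ independent of $\bar X_s$ and makes its law free of $\mu_s$. This replaces both the sample splitting and the random-matrix estimates.

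Let $\bar Y$ be the mean of all $n$ responses. With the convention $0/0=0$, define

$$\hat u_s=\frac{\hat\beta_s}{\|\hat\beta_s\|},\qquad \hat b=\sum_s\frac{N_s}{n}\|\hat\beta_s\|,\qquad \hat f(x,s)=\hat b\,\langle\hat u_s,x-\bar X_s\rangle+\bar Y.$$

### Step 1: the slopes

Condition on the labels $S_1,\dots,S_n$ and fix a large group $s$. Its features form $d$ independent Gaussian columns in $\mathbb R^{N_s}$. Let $r_j$ be the projection of column $j$ onto the orthogonal complement of the all-ones vector and the other $d-1$ columns.

This complement has dimension $N_s-d$ almost surely and is independent of column $j$. It is also orthogonal to that column's expectation, which is a constant vector. Hence $\|r_j\|^2/\sigma^2\sim\chi^2_{N_s-d}$.

The least-squares residual is orthogonal to $r_j$. Writing $\boldsymbol\xi$ for the group's noise vector, we get

$$\hat\beta_{sj}-\beta_{sj}=\langle r_j,\boldsymbol\xi\rangle/\|r_j\|^2. \tag{3}$$

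Given the features, this has second moment $\tau^2/\|r_j\|^2$. Since $\mathbb E[1/\chi^2_k]=1/(k-2)$,

$$\sigma^2\,\mathbb E\big[\|\hat\beta_s-\beta_s\|^2\mid\text{labels}\big]=\frac{\tau^2d}{N_s-d-2}\le\frac{2\tau^2d}{N_s+1}. \tag{4}$$

The vectors $r_j$ depend only on the centered features, and a Gaussian sample mean is independent of the centered sample. So (3) also shows:

> **(I)** Given the labels and all the slopes $\hat\beta_1,\dots,\hat\beta_M$, each large group has $\bar X_s\sim N(\mu_s,\sigma^2I/N_s)$.

### Step 2: the group sizes

The count $N_s$ is binomial, and a small group has $N_s\le2d+4\le np_s/2$. The binomial theorem and Chebyshev's inequality give

$$\mathbb E\frac1{N_s+1}=\frac{1-(1-p_s)^{n+1}}{(n+1)p_s}\le\frac1{np_s},\qquad \mathbb P\{s\text{ is small}\}\le\frac4{np_s}. \tag{5}$$

Let $w_s$ be either $p_s$ or $N_s/n$. In both cases $\mathbb E[w_s/(N_s+1)]\le1/n$. If $s$ is small, then $w_s\le p_s$ and $\|\hat\beta_s-\beta_s\|=b_s$. So (4) and (5) give

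$$n\sigma^2\,\mathbb E\big[w_s\|\hat\beta_s-\beta_s\|^2\big]\le2\tau^2d+4\sigma^2b_s^2. \tag{6}$$

### Step 3: the risk

At a fresh point $(X,S)$, Lemma 1 gives $\hat f-g=D_1+D_2+D_3+D_4$, where

$$\begin{aligned}
D_1&=b\langle\hat u_S-u_S,X-\mu_S\rangle, & D_2&=(\hat b-b)\langle\hat u_S,X-\bar X_S\rangle,\\
D_3&=b\langle\hat u_S,\mu_S-\bar X_S\rangle, & D_4&=\bar Y-m.
\end{aligned}$$

Note that $D_2=D_3=0$ if group $S$ is small.

*Direction.* The identity $b_s(\hat u_s-u_s)=(b_s-\|\hat\beta_s\|)\hat u_s+(\hat\beta_s-\beta_s)$ gives

$$\|\hat u_s-u_s\|\le2\|\hat\beta_s-\beta_s\|/b_s. \tag{7}$$

By (6) with $w_s=p_s$, and then (1),

$$n\,\mathbb ED_1^2=n\sigma^2b^2\sum_sp_s\mathbb E\|\hat u_s-u_s\|^2\le4\sum_s\frac{b^2}{b_s^2}(2\tau^2d+4\sigma^2b_s^2)\le8\tau^2B^2dM+16\sigma^2B^2M.$$

*Scale.* By (I), $\mathbb ED_2^2\le2\sigma^2\mathbb E(\hat b-b)^2$. Write

$$\hat b-b=\sum_s\frac{N_s}n\big(\|\hat\beta_s\|-b_s\big)+\frac1n\sum_{i=1}^n(b_{S_i}-b).$$

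By Jensen's inequality, the square of the first term is at most $\sum_s(N_s/n)\|\hat\beta_s-\beta_s\|^2$. The second term has mean zero and variance at most $B^2/n$. So (6) with $w_s=N_s/n$ gives

$$n\,\mathbb ED_2^2\le8\tau^2dM+16\sigma^2B^2M+4\sigma^2B^2.$$

*Centering.* By (I) and (5),

$$n\,\mathbb ED_3^2\le n\sigma^2b^2\sum_sp_s\,\mathbb E\frac2{N_s+1}\le2\sigma^2B^2M.$$

*Mean.* We have $n\,\mathbb ED_4^2=\operatorname{Var}Y\le\tau^2+\sigma^2B^2+B^2U^2$.

Since $\mathbb EL(\hat f)\le4\sum_i\mathbb ED_i^2$, we conclude that

$$n\,\mathbb EL(\hat f)\le4\Big[8\tau^2(B^2+1)dM+\tau^2+(34M+5)\sigma^2B^2+B^2U^2\Big].$$

As $M\ge2$, this is at most the numerator in (a). By Lemma 2, $\hat f$ is consistently fair. This proves (a). ∎

## 4. The lower bound

We use the standard two-point bound. If $\mathrm{KL}(P\|Q)\le1/2$, then for every statistic $T$ and all reals $a,a'$,

$$\mathbb E_P(T-a)^2+\mathbb E_Q(T-a')^2\ge(a-a')^2/4. \tag{8}$$

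Indeed, $(T-a)^2+(T-a')^2\ge(a-a')^2/2$ pointwise. Integrate this against $\min(dP,dQ)$, whose mass is at least $1-\sqrt{\mathrm{KL}/2}\ge1/2$ by Pinsker's inequality.

**Choice of norms.** Start from any norms satisfying (1) and decrease $b_1$ toward $0$. The sum $\sum_sb^2/b_s^2$ varies continuously and tends to infinity, because $b\ge p_2b_2$. Stop when

$$\sum_sb^2/b_s^2=MB^2. \tag{9}$$

This equation is scale invariant, so we may rescale to make $\max_sb_s=B$. Then $b\ge p_{\min}B$, and (9) gives $b_s^2\ge p_{\min}^2/M$ for all $s$.

**Choice of directions.** Set all $\mu_s=0$ and let $h_s=\tau/(2\sigma\sqrt{np_s})$. For $n\ge n_1$ we have $(d-1)h_s^2\le b_s^2$. For each $v\in\{-1,1\}^{M\times(d-1)}$ define

$$\beta_s^v=\Big(h_sv_{s1},\ \dots,\ h_sv_{s,d-1},\ \sqrt{b_s^2-(d-1)h_s^2}\Big).$$

These vectors have norms $b_s$, so all these models lie in $\Theta$. By Lemma 1 their targets are $g_v(x,s)=(b/b_s)\langle\beta_s^v,x\rangle$.

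**Reduction to coordinates.** The functions $\psi_{sj}(x,t)=\mathbf 1\{t=s\}\,x_j/(\sigma\sqrt{p_s})$, for $s\le M$ and $j<d$, are orthonormal under the law of $(X,S)$. That law does not depend on $v$. The coefficient of $g_v$ on $\psi_{sj}$ is $a_sv_{sj}$, where

$$a_s=\frac{b}{b_s}\,\sigma\sqrt{p_s}\,h_s=\frac{b}{b_s}\cdot\frac{\tau}{2\sqrt n}.$$

Take any estimator with finite risk, and let $T_{sj}$ be its coefficient on $\psi_{sj}$. By Bessel's inequality,

$$\mathbb E_vL(\hat f_n)\ge\sum_{s}\sum_{j<d}\mathbb E_v(T_{sj}-a_sv_{sj})^2. \tag{10}$$

Flipping the sign $v_{sj}$ shifts the conditional mean of $Y$ by $\pm2h_sx_j$ in group $s$ and changes nothing else. The divergence between the two laws of the whole sample is therefore

$$np_s\,\frac{(2h_s)^2\sigma^2}{2\tau^2}=\frac12.$$

Pair each $v$ with its flip and apply (8). The average over $v$ of the $(s,j)$ term in (10) is then at least $a_s^2/2$. By (9),

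$$\sup_\Theta\mathbb EL(\hat f_n)\ge(d-1)\sum_s\frac{a_s^2}2=\frac{\tau^2B^2(d-1)M}{8n}.$$

This proves (b) and completes the proof of the Theorem. ∎

## 5. Supplement: the exact order in $\sigma$ and $U$

Fukuchi and Sakuma leave open the gap in $\sigma$ and $U$ between the two sides of (2). The same arguments close it. In the definition of $\mathcal E_n$ the vector $p$ is fixed, so an estimator may use it. The estimator in this section does so, unlike that of Section 3.

**Proposition 3.** Let $B\ge1$, $U>0$ and $d\ge2$. For all sufficiently large $n$, $\mathcal E_n(\alpha,\delta)$ lies between two positive universal multiples of $B^2M(\tau^2d+\sigma^2)/n$.

*Proof. Upper bound.* Replace $\bar Y$ by $\sum_sp_s\bar Y_s$, where $\bar Y_s$ is the mean response in group $s$, or $0$ if $N_s=0$. Only $D_4$ changes. Given the labels, its variance is at most $\sum_s2p_s^2(\tau^2+\sigma^2B^2)/(N_s+1)$, and its squared mean is at most $B^2U^2\sum_sp_s\mathbf 1\{N_s=0\}$. Thus

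$$\mathbb ED_4^2\le2(\tau^2+\sigma^2B^2)/n+B^2U^2e^{-np_{\min}}.$$

The last term is eventually smaller than $\sigma^2B^2/n$. Lemma 2 again gives fairness.

*Lower bound.* By (b), it suffices to obtain the term $\sigma^2B^2M/n$. Let $e_1$ be the first coordinate vector and $\eta_s=\sigma/(2\sqrt{np_s+1})$. For $v\in\{-1,1\}^M$ take $\beta_s=Be_1$ and $\mu_s=v_s\eta_se_1$. These models lie in $\Theta$ for large $n$, and

$$g_v(x,s)=Bx_1+\gamma_s(v),\qquad \gamma_s(v)=B\Big(\sum_tp_tv_t\eta_t-v_s\eta_s\Big).$$

Let $X^{(s)}$ be a fresh feature vector from group $s$, and put $T_s=\hat f_n(X^{(s)},s)-B\langle e_1,X^{(s)}\rangle$. The risk equals $\sum_sp_s\mathbb E_v(T_s-\gamma_s(v))^2$.

Flipping $v_s$ moves $\gamma_s$ by $2B\eta_s(1-p_s)$. The two joint laws of the sample and $X^{(s)}$ have divergence $(np_s+1)(2\eta_s)^2/(2\sigma^2)=1/2$. By (8), once $np_{\min}\ge1$, the average risk over $v$ is at least

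$$\sum_s\frac{p_sB^2\eta_s^2(1-p_s)^2}2\ge\frac{\sigma^2B^2}{16n}\sum_s(1-p_s)^2\ge\frac{\sigma^2B^2(M-1)^2}{16nM}\ge\frac{\sigma^2B^2M}{64n}.\qquad∎$$

## 6. Supplement: $B$ must be bounded away from zero

This section shows that $1\vee B^2$ in (a) cannot be replaced by $B^2$, whatever the estimator. When there are many rare groups, estimating $b$ resembles estimating the $\ell_1$ norm of a Gaussian mean. We use the moment-matching method developed for that problem by Lepski, Nemirovski and Spokoiny [8] and by Cai and Low [9].

**Proposition 4.** Fix $U$, and let $d=2$ and $\sigma=\tau=1$. Let

$$M=k+1,\qquad B^2=128/M,\qquad p_1=\dots=p_k=k^{-3/2},\qquad p_M=1-k^{-1/2}.$$

For all large $k$, the class $\Theta$ is nonempty and $\liminf_{n}n\mathcal E_n(\alpha,\delta)\ge k^{1/6}/96$.

Here $MB^2=128$, so the upper bound in (2) would bound this limit independently of $k$.

*Proof.* **Two priors.** Let $\pi_0$ be uniform on $\{\pm5\}$ and $\pi_1$ uniform on $\{\pm1,\pm7\}$. Their moments agree up to order three, but their mean absolute values are $5$ and $4$. Draw $V_1,\dots,V_k$ independently from $\pi_i$. With $a=k^{1/12}/\sqrt n$, set all $\mu_s=0$ and

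$$\beta_M=ae_1,\qquad \beta_s=a\sqrt k\,V_se_1\quad(s\le k).$$

Then $b=a(p_M+A)\le8a$, where $A=k^{-1}\sum_s|V_s|$. Hence $\sum_sb^2/b_s^2\le64(1+1)=MB^2$. For large $n$ all norms are at most $B$, so all these models lie in $\Theta$.

**Reduction to estimating $A$.** Let an estimator have maximal risk $R<\infty$, and put

$$T=a^{-1}\int\hat f_n(x,M)\,x_1\,dN(0,I)(x)-p_M.$$

Since $g(x,M)=bx_1$ and $p_M\ge1/2$, Cauchy–Schwarz gives $L(\hat f_n)\ge a^2(T-A)^2/2$. Write $\mathbb E_i$ for expectation under prior $\pi_i$. Under $\pi_0$ we have $A=5$, while $\mathbb E_1(A-4)^2=9/k$. Therefore

$$\mathbb E_0(T-5)^2+\mathbb E_1(T-4)^2\le6R/a^2+18/k. \tag{11}$$

**The priors are hard to distinguish.** Condition on all labels and features; their law does not depend on the $V_s$. Let $z_s$ be the first feature column of group $s\le k$. After a rotation, that group's responses consist of one $N(\rho_sV_s,1)$ variable and independent pure noise, where $\rho_s=a\sqrt k\,\|z_s\|$. By the law of large numbers, $\rho_s^2\to k^{-1/3}$ as $n\to\infty$. So for large $n$, the event $G=\{\max_s\rho_s^2\le2k^{-1/3}\}$ has probability at least $1/2$.

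Let $\phi$ be the standard normal density. For $0\le\rho\le1$ put $q_i(z)=\mathbb E_{V\sim\pi_i}\phi(z-\rho V)$. Then

$$q_0(z)=\phi(z)e^{-25\rho^2/2}\cosh(5\rho z)\ge e^{-25/2}\phi(z).$$

Use the identity $\int\phi(z-x)\phi(z-y)/\phi(z)\,dz=e^{xy}$ and expand the exponential. This gives

$$\mathrm{KL}(q_1\|q_0)\le\int\frac{(q_1-q_0)^2}{q_0}\le e^{25/2}\sum_{j\ge0}\frac{\rho^{2j}}{j!}\big(\mathbb E_{\pi_1}V^j-\mathbb E_{\pi_0}V^j\big)^2\le C_0\rho^8.$$

The constant $C_0$ is universal, because the terms with $j\le3$ vanish and $|V|\le7$.

The groups are conditionally independent, and group $M$ has the same law under both priors. So on $G$ the two conditional laws of the responses have divergence at most $16C_0k^{-1/3}$. For large $k$ this is at most $1/2$.

Applying (8) conditionally on each design in $G$ shows that the left side of (11) is at least $1/8$. If also $k\ge288$, it follows that $R\ge a^2/96=k^{1/6}/(96n)$. ∎
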